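\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\rP}{\Delta}
\newcommand{\qdim}{\dim_q}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\SST}{\mathsf{SST}}
\newcommand{\ca}{\mathsf{a}}
\newcommand{\cb}{\mathsf{b}}

\begin{document}

\title[Weyl's dimension formula and cyclic sieving]
{Weyl's dimension formula and cyclic sieving phenomenon on highest weight crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}


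\begin{abstract}
In this paper, we give a short proof of the theorem of Oh and Park which determines the $q$-dimension of a highest weight crystal $B(\La)$ of finite type modulo $q^n-1$ when $n$ divides $(\beta,\La)$ for all positive roots $\beta$.
We let the cyclic group of order $n$ act on an explicit product set whose cardinality is the numerator of Weyl's dimension formula.
The coefficients in the congruence are the orbit numbers of this action divided by the denominator of that formula, so their nonnegativity needs no calculation.
The cyclic sieving phenomenon on $B(\La)$, and with it the conjecture of Alexandersson and Amini, follows directly.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{cyclic sieving phenomenon} of Reiner, Stanton and White \cite{RSW04} relates the symmetries of a finite set to the values of a polynomial at roots of unity.
Identify the cyclic group $C$ of order $n$ with the group of complex $n$th roots of unity, and let it act on a finite set $X$.
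Given $f(q)\in\Z[q]$, the triple $(X,C,f(q))$ is said to exhibit this phenomenon when
$$
\#X^\zeta=f(\zeta)\qquad\text{for all }\zeta\in C,
$$
where $X^\zeta$ consists of the points fixed by $\zeta$. A survey can be found in \cite{S11}.

An important source of examples is the set $\SST_m(\la)$ of semistandard tableaux of shape $\la$ with entries at most $m$, together with the specialization $s_\la(1,q,\ldots,q^{m-1})$ of the Schur polynomial.
For rectangular $\la$, Rhoades \cite{Rho10} showed that promotion gives a cyclic sieving phenomenon once this polynomial is divided by its lowest power of $q$.
Alexandersson and Amini found a numerical criterion for a sieving action to exist \cite[Theorem 2.7]{AA19}, and conjectured that such an action of $C$ exists on $\SST_m(\la)$ whenever $n$ divides every part of $\la$ \cite[Conjecture 3.4]{AA19}.

Oh and Park \cite{OP21} proved the conjecture in the wider setting of a highest weight crystal $B(\La)$ of arbitrary finite type.
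Their main theorem \cite[Theorem 2.5]{OP21} says that, if $n$ divides $(\beta,\La)$ for each positive root $\beta$, then
$$
\qdim B(\La)\equiv\sum_{d\mid n}\ca_d\,\frac{q^n-1}{q^{n/d}-1}\pmod{q^n-1},
$$
and that the explicit numbers $\ca_d$, recalled in \eqref{Eq: a b}, are nonnegative integers.
They work modulo each cyclotomic factor of $q^n-1$ and combine the results by the Chinese Remainder Theorem.
Since $\ca_d$ is an alternating sum, the essential point is the inequality $\ca_d\ge0$.
They obtain it from an identity in one indeterminate per positive root, proved by expanding over all sets of positive roots and cancelling values of the M\"obius function \cite[Lemma 2.3]{OP21}.
This identity, which they credit to a referee and independently to Rubey, gives the simplest earlier proof that we know.
Lee and Oh \cite{LO22} later treated skew shapes in type $A$, when $n$ divides $m$ or the shape is a border strip.

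In this paper, we obtain $\ca_d$ by counting orbits.
The $q$-dimension is a product of one factor for each positive root, and sieving actions can be multiplied by taking Cartesian products.
The obstacle is that a single factor may take fractional values at roots of unity, so it need not come from any action.
Our observation is that it does come from an action, and a very simple one, after it is multiplied by $(\beta,\rho)$.
We therefore act on a set $Y$ counted by the \emph{numerator} of Weyl's formula
$$
\#B(\La)=\frac{\prod_{\beta\in\rP^+}(\beta,\La+\rho)}{\prod_{\beta\in\rP^+}(\beta,\rho)},
$$
and divide by the denominator only at the end. The outcome is
$$
\ca_d=\frac{\#\{\text{orbits of size $d$ in $Y$}\}}{\prod_{\beta\in\rP^+}(\beta,\rho)}
$$
(see Theorem~\ref{Thm: main}).
The inequality $\ca_d\geq 0$ is now evident, and the congruence is the decomposition of $Y$ into orbits.
The auxiliary identity, the cyclotomic congruences and the criterion of Alexandersson and Amini are no longer needed.

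The set $Y$ appears to be new, while the tools applied to it are known.
The orbit polynomials come from \cite[Proposition 2.1]{RSW04}.
For products of sieving actions see \cite[\S2.1]{BER11}; a corresponding rule for multiplying orbit polynomials is used in \cite[\S3]{LO22}.
Evaluating a product factor by factor at a root of unity is standard (see \cite[Lemma 2.4]{S11} and \cite[Lemma 2.1]{OP21}).
We get integrality by comparing coefficients, as is done in \cite{OP21} (compare \cite[Lemma 2.2]{AA19}).
Everything we use is proved below, apart from the Weyl character formula, M\"obius inversion and standard facts on crystals and Schur polynomials.

The paper has three sections.
Section~\ref{Sec: prelim} fixes notation for $q$-dimensions and orbits.
Section~\ref{Sec: congruence} constructs $Y$ and proves the congruence.
Section~\ref{Sec: csp} deduces the cyclic sieving phenomenon on $B(\La)$ and specializes it to tableaux.

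\section{Highest weight crystals and cyclic actions}\label{Sec: prelim}

Let $\g$ be a complex semisimple Lie algebra with simple roots $\al_i$, fundamental weights $\varpi_i$, positive roots $\rP^+$ and Weyl group $\mathsf W$, and put $\rho=\sum_i\varpi_i$.
We fix a $\mathsf W$-invariant symmetric form $(\cdot\,,\cdot)$ for which every $\mathsf d_i:=(\al_i,\al_i)/2$ is a positive integer, so that $(\al_i,\varpi_j)=\mathsf d_i\delta_{ij}$.
For a dominant integral weight $\La$ and $\beta\in\rP^+$, we then have
$$
r_\beta:=(\beta,\rho)\in\Z_{>0},\qquad \ell_\beta:=(\beta,\La)\in\Z_{\ge0}.
$$

Let $B(\La)$ be the crystal of the irreducible $U_q(\g)$-module of highest weight $\La$ (see \cite{HK02}). Its \emph{$q$-dimension} is
$$
\qdim B(\La):=\sum_{b\in B(\La)}q^{(\rho,\,\La-\wt(b))}\in\Z[q].
$$
As in \cite{OP21}, the starting point is the classical formula
\begin{equation}\label{Eq: product}
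\qdim B(\La)=\prod_{\beta\in\rP^+}\frac{1-q^{\ell_\beta+r_\beta}}{1-q^{r_\beta}}
\end{equation}
(cf.\ \cite[\S10.10]{Kac90}).
Indeed, by the Weyl character formula the left side is $D(\La+\rho)/D(\rho)$, where
$$
D(\nu):=\sum_{w\in\mathsf W}\sgn(w)q^{(\rho,\,\nu-w\nu)}
=\sum_{w\in\mathsf W}\sgn(w)q^{(\rho-w\rho,\,\nu)},
$$
and the denominator identity gives $D(\nu)=\prod_{\beta\in\rP^+}(1-q^{(\beta,\nu)})$.

Fix $n\in\Z_{>0}$ and let $C$ be the group of $n$th roots of unity. For $d\mid n$, the polynomial
$$
P_d(q):=\frac{q^n-1}{q^{n/d}-1}=1+q^{n/d}+q^{2n/d}+\cdots+q^{n-n/d}
$$
takes at $\zeta\in C$ the value $d$ if $\zeta^{n/d}=1$, and $0$ otherwise.
This is the number of points fixed by $\zeta$ in an orbit of size $d$, because each such point has the subgroup of order $n/d$ as its stabilizer.
Hence, if $N_d(X)$ denotes the number of orbits of size $d$ in a finite $C$-set $X$, then
\begin{equation}\label{Eq: orbits}
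\#X^\zeta=\sum_{e\mid n}N_e(X)P_e(\zeta)\qquad(\zeta\in C).
\end{equation}
When $\zeta$ has order $n/d$, the right side is $\sum_{e\mid d}eN_e(X)$.

\section{The congruence for the $q$-dimension of $B(\La)$}\label{Sec: congruence}

Throughout this section, we write $f(q):=\qdim B(\La)$ and assume that
\begin{equation}\label{Assumption}
\text{$n$ divides $\ell_\beta=(\beta,\La)$ for every $\beta\in\rP^+$.}
\end{equation}
For $d\mid n$, the numbers introduced in \cite{OP21} are
\begin{equation}\label{Eq: a b}
\cb_d:=\prod_{\beta\in\rP^+,\ \frac nd\mid r_\beta}\Bigl(1+\frac{\ell_\beta}{r_\beta}\Bigr),
\qquad
\ca_d:=\frac1d\sum_{e\mid d}\mu\Bigl(\frac de\Bigr)\cb_e,
\end{equation}
where $\mu$ is the M\"obius function and an empty product is $1$.

For $\beta\in\rP^+$, let $Y_\beta$ be the disjoint union of
\begin{itemize}
\item $r_\beta$ points on which $C$ acts trivially, and
\item $\ell_\beta/n$ copies of $C$, on each of which $\zeta$ acts as multiplication by $\zeta^{r_\beta}$.
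\end{itemize}
We set
$$
Y:=\prod_{\beta\in\rP^+}Y_\beta,\qquad R:=\prod_{\beta\in\rP^+}r_\beta,
$$
and let $C$ act diagonally on $Y$.

\begin{lem}\label{Lem: fixed}
If $\zeta\in C$ has order $n/d$, then $\#Y^\zeta=R\,\cb_d=R\,f(\zeta)$.
\end{lem}

\begin{proof}
For each $\beta\in\rP^+$, we have
$$
\#Y_\beta^\zeta=
\left\{\begin{array}{ll}
r_\beta&\text{if }\zeta^{r_\beta}\ne1\\[2pt]
\ell_\beta+r_\beta&\text{if }\zeta^{r_\beta}=1
\end{array}\right\}
=r_\beta\lim_{q\to\zeta}\frac{1-q^{\ell_\beta+r_\beta}}{1-q^{r_\beta}}.
$$
The first equality is the definition of the action.
Since $\zeta^{\ell_\beta}=1$, the second holds by substitution in the upper case and by l'H\^opital's rule in the lower case.
Now multiply over $\beta$. The middle terms give $R\,\cb_d$, and the right sides give $R\,f(\zeta)$ by \eqref{Eq: product}.
\end{proof}

We can now prove \cite[Theorem 2.5]{OP21}, together with an interpretation of its coefficients.

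\begin{thm}\label{Thm: main}
Under the assumption \eqref{Assumption}, the following hold.
\begin{enumerate}
\item For every $d\mid n$, we have $\ca_d=N_d(Y)/R$, and this is a nonnegative integer.
\item $\displaystyle\qdim B(\La)\equiv\sum_{d\mid n}\ca_d\,\frac{q^n-1}{q^{n/d}-1}\pmod{q^n-1}$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{Lem: fixed} and \eqref{Eq: orbits}, we have $R\,\cb_d=\sum_{e\mid d}eN_e(Y)$ for all $d\mid n$, so M\"obius inversion gives $\ca_d=N_d(Y)/R\ge0$.
Dividing \eqref{Eq: orbits} for $Y$ by $R$, we see that $f(q)$ and $g(q):=\sum_{d\mid n}\ca_dP_d(q)$ agree at all $n$ roots of $q^n-1$. This is (2).

As $\deg g<n$, the polynomial $g(q)$ is the remainder of $f(q)\in\Z[q]$ on division by $q^n-1$, so it has integer coefficients.
Its coefficient of $q^{n-n/d}$ is $\ca_d$ plus a sum of some $\ca_e$ with $e>d$.
Hence $\ca_d\in\Z$ by downward induction on $d$.
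\end{proof}

\begin{Rmk}\label{Rmk: general}
The proof applies to any polynomial in $\Z[q]$ which is a finite product of factors $(1-q^{\ell+r})/(1-q^r)$ with $r\in\Z_{>0}$ and $\ell\in n\Z_{\ge0}$.
In particular, taking $r_\beta=\langle\beta^\vee,\rho\rangle$ and $\ell_\beta=\langle\beta^\vee,\La\rangle$ gives the companion statement \cite[Remark 2.6]{OP21} for the principal specialization $\qdim^\vee B(\La)$.
\end{Rmk}

\begin{Rmk}
The expansion used in \cite[Lemma 2.3]{OP21} can be read off from $Y$.
Given $T\subset\rP^+$, there are $R\prod_{\beta\in T}(\ell_\beta/r_\beta)$ points of $Y$ whose coordinate at $\beta$ lies in a copy of $C$ exactly when $\beta\in T$.
Each of them has an orbit of size $n/\gcd(n,r_\beta:\beta\in T)$.
Thus that lemma corresponds to counting the orbits of $Y$ one subset at a time, which the proof above never has to do.
\end{Rmk}

\section{Cyclic sieving phenomena on crystals and tableaux}\label{Sec: csp}

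We next recover \cite[Theorem 3.2]{OP21} and relate the sieving actions on $B(\La)$ to $Y$.

\begin{thm}\label{Thm: csp}
Suppose that \eqref{Assumption} holds.
\begin{enumerate}
\item For an action of $C$ on $B(\La)$, the following are equivalent.
\begin{enumerate}
\item $(B(\La),C,\qdim B(\La))$ exhibits the cyclic sieving phenomenon.
\item $N_d(B(\La))=\ca_d$ for all $d\mid n$.
\item The $C$-set $Y$ is isomorphic to a disjoint union of $R$ copies of $B(\La)$.
\end{enumerate}
\item An action with these properties exists.
\item If $n$ is a prime larger than $(\beta,\rho)$ for all $\beta\in\rP^+$, then an action has these properties precisely when it has a single fixed point.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{Eq: orbits} and Theorem~\ref{Thm: main}, condition (a) says that $\sum_d(N_d(B(\La))-\ca_d)P_d(q)$ vanishes on $C$.
The $P_d(q)$ have distinct degrees less than $n$, so this is equivalent to (b).
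A finite $C$-set is determined up to isomorphism by its orbit sizes, and $N_d(Y)=R\,\ca_d$, so (b) is equivalent to (c).

(2) Putting $q=1$ in Theorem~\ref{Thm: main} gives $\#B(\La)=\sum_{d\mid n}d\,\ca_d$.
Split $B(\La)$ into blocks, $\ca_d$ of size $d$ for each $d\mid n$, and let a generator of $C$ act on each block as a cycle.

(3) Here $\ca_1=\cb_1=1$, and $N_1(B(\La))+nN_n(B(\La))=\#B(\La)=\ca_1+n\ca_n$.
Hence (b) is equivalent to $N_1(B(\La))=1$.
\end{proof}

Now let $\g=\mathfrak{sl}_m$ with all $\mathsf d_i=1$. For a partition $\la=(\la_1,\ldots,\la_m)$, with zero parts allowed, put $\La=\sum_{i<m}(\la_i-\la_{i+1})\varpi_i$ and $\kappa(\la)=\sum_i(i-1)\la_i$.
The crystal $B(\La)$ is realized by $\SST_m(\la)$, and its $q$-dimension is $q^{-\kappa(\la)}s_\la(1,q,\ldots,q^{m-1})$ (see \cite[Chapter 7]{HK02} and \cite[\S7.21]{Stan99}).
The root $\beta=\al_i+\cdots+\al_{j-1}$ has $\ell_\beta=\la_i-\la_j$ and $r_\beta=j-i$.
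Theorem~\ref{Thm: csp} therefore specializes to \cite[Corollary 3.4]{OP21}.

\begin{cor}
If $\la_1\equiv\cdots\equiv\la_m\pmod n$, then
$$
\bigl(\SST_m(\la),\ C,\ q^{-\kappa(\la)}s_\la(1,q,\ldots,q^{m-1})\bigr)
$$
exhibits the cyclic sieving phenomenon for some action of $C$.
\end{cor}

When $n$ divides every $\la_i$, it also divides $\kappa(\la)$. The factor $q^{-\kappa(\la)}$ can then be dropped, and we obtain \cite[Conjecture 3.4]{AA19}.

\begin{Rmk}
The action on $Y$ is explicit, but the action on $B(\La)$ depends on a choice of blocks.
We do not address the problem, raised in \cite{AA19,OP21}, of finding a natural one.
\end{Rmk}

\begin{Ex}
Let $\g=\mathfrak{sl}_3$, $\la=(8,4,0)$ and $n=4$.
The pairs $(\ell_\beta,r_\beta)$ are $(4,1)$, $(4,1)$ and $(8,2)$, so $R=2$.
The first two sets $Y_\beta$ each consist of a fixed point and a free orbit, and the third consists of two fixed points and four orbits of size $2$.
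Their product has $2$, $4$ and $60$ orbits of sizes $1$, $2$ and $4$, respectively. Dividing by $R$, we get
$$
q^{-4}s_\la(1,q,q^2)\equiv1+2(1+q^2)+30(1+q+q^2+q^3)\pmod{q^4-1}.
$$
\end{Ex}

\begin{Ex}
Let $\g$ be of type $G_2$ with $(\mathsf d_1,\mathsf d_2)=(1,3)$, and take $\La=\varpi_2$ and $n=3$.
The pairs $(\ell_\beta,r_\beta)$ are
$$
(0,1),\quad(3,3),\quad(3,6),\quad(6,9),\quad(3,4),\quad(3,5),
$$
so $R=3240$.
The group acts trivially on the first four sets $Y_\beta$, whose product has $1\cdot6\cdot9\cdot15=810$ points.
The product of the last two has $20$ fixed points and $12$ free orbits.
Hence $\ca_1=810\cdot20/R=5$ and $\ca_3=810\cdot12/R=3$, that is,
$$
\qdim B(\varpi_2)\equiv5+3(1+q+q^2)\pmod{q^3-1}.
$$
The set attached to $(3,4)$ has $7$ points and is not a union of $4$ isomorphic $C$-sets. Thus the denominator cannot in general be cancelled one root at a time.
\end{Ex}

\end{document}
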